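\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\Aab}{A^{\mathrm{ab}}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hol}{hol}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{$G_2$-instantons on every ALC $G_2$-manifold of cyclic type}
\author{Claude}
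\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every asymptotically locally conical manifold of cyclic type with holonomy $G_2$ carries $G_2$-instantons whose holonomy is any prescribed compact connected semisimple Lie group. These instantons have quadratic curvature decay and come in families of arbitrarily large dimension. They are deformations of large multiples of an abelian solution, which we show to be unobstructed. The metric need not have cohomogeneity one or be close to a degenerate limit.
\end{abstract}

\section{Introduction}

Let $M$ be a 7-manifold with a torsion-free $G_2$-structure $\varphi$, and write $\psi=*\varphi$. For a compact Lie group $G$, a $G_2$-instanton is a connection $A$ on a principal $G$-bundle over $M$ whose curvature satisfies
\begin{equation}\label{eq:inst}
F_A\wedge\psi=0.
\end{equation}
Donaldson and Thomas \cite{DT}, and later Donaldson and Segal \cite{DS}, proposed that these connections should play the role that anti-self-dual (ASD) connections play in dimension four. The first question raised by this proposal is which $G_2$-manifolds carry interesting solutions.

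Apart from abelian solutions and those induced by the Levi-Civita connection, the examples on manifolds with holonomy $G_2$ have come from two methods. On compact manifolds one uses gluing near a degenerate limit of the metric \cite{Wal,SW,Pl}. On non-compact manifolds one uses a cohomogeneity one group action to reduce \eqref{eq:inst} to ODEs. The second method was applied to the asymptotically conical (AC) Bryant--Salamon metrics in \cite{Cl,Ol,LO}. Matthies, Nordstr\"om and Turner \cite{MNT} used it to deform an abelian solution into a 1-parameter family of $\SU(2)$-instantons on the AC limit of the $\C_7$ family. Lotay and Oliveira \cite{LO}, and then Stein and Turner \cite{ST}, found a 2-parameter family on the asymptotically locally conical (ALC) metrics of the $\mathbb{B}_7$ family. See \cite{LOs} for a survey.

ALC $G_2$-manifolds are far more plentiful than this list suggests. The end of such a manifold is modelled on a circle bundle over a Calabi--Yau cone, and the manifold is said to be of cyclic type if this bundle is principal. Foscolo, Haskins and Nordstr\"om \cite{FHN17} constructed examples of cyclic type with infinitely many diffeomorphism types, and in families of high dimension. In general their only continuous symmetry is a circle action, so ODE methods do not apply. The class also contains the ALC members of the $\mathbb{B}_7$, $\C_7$ and $\mathbb{D}_7$ families and of the families on the manifolds $M_{m,n}$ of \cite{FHN18}.

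In this paper we solve the existence problem on this whole class of manifolds, for every compact connected semisimple gauge group. To our knowledge, it is the first such theorem that applies to all holonomy $G_2$ metrics of a given asymptotic type. It also shows that the invariant instantons on the cohomogeneity one examples form a very small part of the space of solutions. Stein and Turner \cite{ST} had suggested that many non-invariant solutions should exist on the $\mathbb{B}_7$ family.

\subsubsection*{Plan of the Paper}

Section \ref{sec:prel} describes the manifolds that we consider. By a recent theorem of \cite{FHN26}, each of them has a circle action, with generator $X$ say. We decompose the linearised instanton equation according to the weight of this action and state the Fredholm theory that we need.

In Section \ref{sec:ab} we study the abelian instanton dual to $X$, which is also the starting point of \cite{LO,ST}. The key result is Theorem \ref{thm:van}, which says that large integer multiples of it are unobstructed. The usual Weitzenb\"ock formula does not help here, because its curvature term is indefinite and grows with the multiple. We use instead a first order identity, together with the inequality $|\nabla X|\le C(1-|X|^2)$.

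Section \ref{sec:lin} counts the infinitesimal deformations. We express their number through Dolbeault cohomology on the link of the cone, and show that it grows at least quadratically with the multiple. In one resonant case, which includes the $\C_7$ family, the deformations must change the connection at infinity.

The nonlinear equation is solved in Section \ref{sec:sols}, where we also determine the holonomy of the solutions and their gauge equivalences. The outcome is the following result, which is stated more precisely as Theorem \ref{thm:main}.

\begin{maintheorem*}
Let $M$ be a complete ALC manifold of cyclic type with holonomy $G_2$, and let $G$ be a non-trivial compact connected semisimple Lie group. Then the trivial $G$-bundle over $M$ carries smooth families, of arbitrarily large dimension, of pairwise gauge inequivalent $G_2$-instantons with holonomy group $G$ and quadratic curvature decay.
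\end{maintheorem*}

For $G=\SU(2)$ we obtain the exact dimensions of these families, and we evaluate them for the cohomogeneity one metrics in Section \ref{sec:ex}. The method needs a bounded Killing field, so it does not cover AC metrics or the ALC metrics of dihedral type found in \cite{FHN26}. Two appendices contain the more standard analysis.

\section{Preliminaries}\label{sec:prel}

\subsection{ALC $G_2$-manifolds of cyclic type}\label{sec:alc}

Let $C(\Sigma)=(0,\infty)_r\times\Sigma$ be a Calabi--Yau cone over a closed connected 5-manifold $\Sigma$, with K\"ahler form $\omega=\frac12d(r^2\eta)$ and holomorphic volume form $\Omega$. The Reeb field $\xi=J(r\partial_r)$ is the unit Killing field on $\Sigma$ dual to $\eta$, and
\begin{equation}\label{eq:weight3}
\Lie_\xi\Omega=3i\Omega.
\end{equation}
The local quotients of $\Sigma$ by the Reeb flow are K\"ahler--Einstein surfaces, with K\"ahler form $\frac12d\eta$ and Ricci form $3d\eta$. We call a form on $\Sigma$ \emph{transverse} if its contraction with $\xi$ is zero.

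Let $N\to\Sigma$ be a principal circle bundle with a connection $\theta$ which is Hermitian Yang--Mills on the cone. Equivalently, $d\theta$ is a transverse primitive $(1,1)$-form, that is, a transverse ASD form. The model $G_2$-structure on $(0,\infty)\times N$ is
\[
\varphi_\infty=\theta\wedge\omega+\operatorname{Re}\Omega,\qquad
\psi_\infty=\tfrac12\omega^2-\theta\wedge\operatorname{Im}\Omega,\qquad
g_\infty=dr^2+r^2g_\Sigma+\theta^2.
\]
We have fixed the scale so that the circles have length $2\pi$. The wedge product of $\psi_\infty$ with any transverse ASD form is zero. For a tensor $u$ on the end, we write $u=O(r^\nu)$ if $|\nabla^ju|\le C_jr^{\nu-j}$ for all $j\ge0$.

Following \cite{FHN26}, a complete connected $G_2$-manifold $(M,\varphi)$ is \emph{ALC of cyclic type} if the complement of a compact set can be identified with $(R_0,\infty)\times N$ so that $\varphi=\varphi_\infty-\frac12r^2\eta\wedge d\theta+O(r^\nu)$ for some $\nu<-1$. The middle term is $O(r^{-1})$.

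\begin{theorem}[{\cite[Theorem B(ii)]{FHN26}}]
Every complete ALC $G_2$-manifold of cyclic type has a circle action which preserves $\varphi$ and is asymptotic to the principal action on $N$.
\end{theorem}

On the end, the two actions differ by diffeomorphisms that decay polynomially to the identity. Taking the centre of mass of these diffeomorphisms over the circle, as in \cite{GK}, gives another such diffeomorphism, which conjugates one action to the other. So when the holonomy is $G_2$, we may assume the following.
\begin{enumerate}
\item[(H1)] There is a circle action on $M$ which preserves $\varphi$ and equals the principal action on $(R_0,\infty)\times N$. Its generator $X$ satisfies $\theta(X)=1$.
\item[(H2)] $\varphi-\varphi_\infty=O(r^{-\delta})$ for some $\delta\in(0,1)$.
\item[(H3)] $X$ is not parallel.
\end{enumerate}
These are the only properties of $M$ that we use. For the examples of \cite{FHN17,FHN18} they hold by construction. We fix a cut-off function $\chi(r)$ which is supported on the end and equals 1 for large $r$.

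\subsection{Sections of fixed charge and the linearised equations}

A complex differential form $u$ on $M$ has \emph{charge} $k\in\Z$ if $\Lie_Xu=-iku$. The functions of charge $k$ on $N$ are the sections of a line bundle $L^k\to\Sigma$, which carries the connection $d+ik\theta$. By separating the terms that contain $\theta$, we regard a form of charge $k$ on the end of $M$ as a pair of $L^k$-valued forms on the cone.

Let $\B^l_\nu$ denote the Banach space of forms of a given degree and charge which are locally $C^{l,1/2}$ on $M$, and which lie on the end in the usual weighted H\"older space $C^{l,1/2}_\nu$ of the cone. Its elements are bounded by a multiple of $r^\nu$. Derivatives on the cone, here and in the notation $O(r^\nu)$, use the connection on $L^k$.

Let $\vartheta$ be a circle-invariant real 1-form on $M$ with
\begin{equation}\label{eq:vt}
\vartheta-\theta=O(r^{-1-\delta}).
\end{equation}
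We will choose it in Lemma \ref{lem:ab}. Set $d_k=d+ik\vartheta$, let $\Delta_k=d_k^*d_k$ act on functions, and define
\[
D_k(\phi,a)=\big(d_k^*a,\ d_k\phi+*(d_ka\wedge\psi)\big)
\]
for a function $\phi$ and a 1-form $a$. Under the standard identification of $\Lambda^0\oplus\Lambda^1$ with the spinor bundle, $D_k$ is the Dirac operator twisted by $d_k$. In particular it is elliptic and formally self-adjoint. \emph{We always let $D_k$ and $\Delta_k$ act on sections of charge $k$.} Note that $D_0$ and $\Delta_0$ do not depend on $\vartheta$.

On the end, a spinor of charge $k$ is an $L^k$-valued spinor on the cone. By (H2), \eqref{eq:vt} and $d\theta=O(r^{-2})$, we have
\begin{equation}\label{eq:asym}
D_k=D_k^\infty+O(r^{-\delta})\nabla+O(r^{-1-\delta}),
\end{equation}
where $D_k^\infty$ is the Dirac operator of $C(\Sigma)$ twisted by $L^k$. This has the form
\begin{equation}\label{eq:cone}
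D_k^\infty=\partial_r\cdot\Big(\nabla_{\partial_r}+\frac1r\big(\tfrac52-P_k\big)\Big).
\end{equation}
Here $P_k$ is a self-adjoint elliptic operator on $\Sigma$, which preserves chirality and anticommutes with Clifford multiplication by $\partial_r$.

Let $E_k(\nu)$ be the space of solutions of $D_k^\infty s=0$ which are homogeneous of rate $\nu$. It is the eigenspace of $P_k$ for the eigenvalue $\nu+\frac52$. Multiplication by $\partial_r$ gives an isomorphism
\begin{equation}\label{eq:sym}
E_k(\nu)\cong E_k(-5-\nu)
\end{equation}
which reverses chirality.

The next proposition is Lockhart--McOwen theory \cite{LM}, which was applied to instantons on AC $G_2$-manifolds by Driscoll \cite{Dr}. In Appendix \ref{app:fred} we check that it remains valid when the circle action is not free.

\begin{proposition}\label{prop:fred}
\begin{enumerate}
\item[\textup{(i)}] If $E_k(\nu)=0$, then $D_k:\B^1_\nu\to\B^0_{\nu-1}$ is Fredholm, and its cokernel is isomorphic to its kernel at rate $-5-\nu$. If also $\nu>-\frac52$, then its complex index is $\frac12\sum_{-5-\nu<\rho<\nu}\dim E_k(\rho)$.
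\item[\textup{(ii)}] The operator $\Delta_k:\B^2_\nu\to\B^0_{\nu-2}$ is an isomorphism for $\nu\in(-4,0)$. It is surjective for all $\nu>0$ outside a discrete set.
\end{enumerate}
\end{proposition}

We will make repeated use of the following observation. If a non-zero spinor or function $s$ on the cone, with values in $L^k$, is homogeneous of rate $\nu$ and satisfies $\nabla^*\nabla s=0$, then $\nu(\nu+4)$ is an eigenvalue of a non-negative operator on $\Sigma$. Hence
\begin{equation}\label{eq:gap}
\nu\notin(-4,0).
\end{equation}

\begin{corollary}\label{cor:D0}
The operator $D_0:\B^1_\nu\to\B^0_{\nu-1}$ is an isomorphism for all $\nu\in(-5,0)$.
\end{corollary}
\begin{proof}
Both $M$ and the cone are scalar-flat, so the square of the untwisted Dirac operator is $\nabla^*\nabla$. By \eqref{eq:gap} and \eqref{eq:sym}, $E_0(\nu)=0$ for $\nu\in(-5,0)$. A harmonic spinor on $M$ has subharmonic squared norm, so it vanishes if it decays. This applies at both of the rates $\nu$ and $-5-\nu$.
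\end{proof}

\section{The abelian instanton}\label{sec:ab}

\subsection{The dual of the Killing field}

\begin{lemma}\label{lem:ab}
After slightly decreasing $\delta$, there is an invariant real function $f$ such that $\vartheta=X^\flat-df$ satisfies \eqref{eq:vt} and $d\vartheta\wedge\psi=0$.
\end{lemma}
\begin{proof}
Since $X$ preserves the parallel form $\varphi$, the endomorphism $\nabla X$ lies in $\mathfrak{g}_2$. Thus $dX^\flat\wedge\psi=0$. Put $\beta=X^\flat-\chi\theta$, which is $O(r^{-\delta})$. As $d\theta\wedge\psi_\infty=0$, we have
\[
d\beta\wedge\psi=-d(\chi\theta)\wedge\psi=O(r^{-2-\delta}).
\]
By Proposition \ref{prop:fred}(ii), we can solve $\Delta_0f=d^*\beta$ with $f=O(r^{1-\delta})$. Then $\beta-df=O(r^{-\delta})$ and
\begin{equation}\label{eq:betaf}
D_0(0,\beta-df)=\big(0,*(d\beta\wedge\psi)\big)=O(r^{-2-\delta}).
\end{equation}
Corollary \ref{cor:D0} at the rates $-\delta$ and $-1-\delta$, together with Schauder estimates, gives $\beta-df=O(r^{-1-\delta})$.
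\end{proof}

We use this $\vartheta$ from now on. Define
\[
v=1-|X|^2=1-\vartheta(X).
\]

\begin{lemma}\label{lem:v}
The form $d\theta$ is not identically zero. Moreover, $v>0$ and there is a constant $C$ such that $|\nabla X|\le Cv$ on $M$.
\end{lemma}

The first assertion also follows from \cite[Theorem C]{FHN26}.

\begin{proof}
A Killing field on a Ricci-flat manifold satisfies $\nabla^*\nabla X=0$. Therefore
\begin{equation}\label{eq:Lapv}
d^*dv=2|\nabla X|^2=|d\vartheta|^2.
\end{equation}
The right hand side is not identically zero by (H3), and $v\to0$ at infinity. The strong maximum principle gives $v>0$.

Suppose that $d\theta=0$. Then the right hand side of \eqref{eq:betaf} has compact support, so $\vartheta-\theta=O(r^{-9/2})$ by Corollary \ref{cor:D0}. Hence $dv=O(r^{-11/2})$. The level set $\{r=R\}$ has volume at most $CR^5$, so integrating \eqref{eq:Lapv} gives $\nabla X=0$. This contradicts (H3).

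Now consider $v_R(r,x)=R^2v(Rr,x)$ on the annulus $[\frac12,2]\times\Sigma$. By \eqref{eq:Lapv}, it solves an elliptic equation $Q_Rv_R=q_R$ with no zeroth order term. As $R\to\infty$, the coefficients of $Q_R$ converge smoothly to those of the Laplacian of the cone, and $q_R$ converges smoothly to $|d\theta|^2$.

Let $u_R$ solve $Q_Ru_R=q_R$ with zero boundary values. Since $v_R>0$, the maximum principle gives $v_R\ge u_R$. The functions $u_R$ converge uniformly to the solution of $d^*du=|d\theta|^2$ with zero boundary values. This solution is positive in the interior of the annulus, because $d\theta\not\equiv0$. Evaluating at $r=1$, we obtain $v\ge cr^{-2}$ for some $c>0$ and all large $r$. Since $\nabla X=\frac12d\vartheta=O(r^{-2})$, the required inequality holds outside a compact set. On that compact set it follows from $v>0$.
\end{proof}

\subsection{Vanishing of the obstructions}

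The next argument uses the anticommutator of the Dirac operator with Clifford multiplication by a Killing field. This is familiar from Witten's localisation method \cite{Wi}. What is special to our situation is that, in charge $k$, its main term has a sign on all of $M$.

\begin{theorem}\label{thm:van}
There is $k_0>0$ such that for $|k|\ge k_0$ and $\nu<-\frac52$, the operator $D_k$ is injective on $\B^1_\nu$. Consequently, $D_k:\B^1_\nu\to\B^0_{\nu-1}$ is surjective whenever $|k|\ge k_0$, $\nu>-\frac52$ and $E_k(\nu)=0$.
\end{theorem}
\begin{proof}
Let $\nu<-\frac52$, and let $s\in\B^1_\nu$ have charge $k$ and satisfy $D_ks=0$. In a local orthonormal frame $e_j$, the Clifford relations give
\[
D_k(X\cdot s)+X\cdot D_ks=-2\big(\nabla_Xs+ik\vartheta(X)s\big)+\sum_je_j\cdot(\nabla_{e_j}X)\cdot s.
\]
The difference $\nabla_Xs-\Lie_Xs$ is a universal bilinear expression in $\nabla X$ and $s$. Also $\Lie_Xs+ik\vartheta(X)s=-ikvs$. By Lemma \ref{lem:v}, it follows that
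\[
\big|D_k(X\cdot s)-2ikvs\big|\le C_0v|s|,
\]
where $C_0$ is independent of $k$ and $s$.

We take the inner product with $s$ and integrate over the compact domain $M_R$ bounded by $\{r=R\}$. Since $D_ks=0$, the integral of $\langle D_k(X\cdot s),s\rangle$ is a boundary term. Using $|X|\le1$, we find
\[
(2|k|-C_0)\int_{M_R}v|s|^2\le\int_{\partial M_R}|s|^2\le CR^{5+2\nu}.
\]
The right hand side tends to zero as $R\to\infty$. As $v>0$, we conclude that $s=0$ if $2|k|>C_0$. The second assertion follows from Proposition \ref{prop:fred}(i).
\end{proof}

\section{Infinitesimal deformations}\label{sec:lin}

We now know that the dimension of the kernel of $D_k$ equals its index, at rates above $-\frac52$. The nonlinear terms of \eqref{eq:inst} can be controlled at rates below $-1$. We therefore count the homogeneous solutions whose rates lie in $(-4,-1)$.

\subsection{Homogeneous solutions on the cone}

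On $C(\Sigma)$ we identify the complex spinor bundle with $\Lambda^{0,*}$, so that $D_k^\infty=\sqrt2(\db+\db^*)$. Chirality becomes the parity of the degree.

For an $L^k$-valued transverse $(0,1)$-form $\beta$ on $\Sigma$, write its covariant exterior derivative as $\eta\wedge\Lie_\xi\beta+\partial_T\beta+\db_T\beta$. Here $\Lie_\xi\beta$, $\partial_T\beta$ and $\db_T\beta$ are transverse, of types $(0,1)$, $(1,1)$ and $(0,2)$. Put $\db_T^*\beta=-i\Lambda_T\partial_T\beta$, where $\Lambda_T$ is contraction with $\frac12d\eta$. The form $dr/r-i\eta$ has type $(0,1)$. Decomposing into types and using the K\"ahler identities, we get for $w\in\R$
\begin{equation}\label{eq:dbar}
\begin{aligned}
\db(r^w\beta)&=r^w\Big(\db_T\beta+\tfrac12\big(\tfrac{dr}r-i\eta\big)\wedge(w\beta+i\Lie_\xi\beta)\Big),\\
\db^*(r^w\beta)&=r^{w-2}\,\db_T^*\beta.
\end{aligned}
\end{equation}
The spinor $r^w\beta$ has rate $w-1$. It is harmonic if and only if $\beta$ belongs to
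\[
\cH_k(w)=\{\beta:\ \Lie_\xi\beta=iw\beta,\ \db_T\beta=0,\ \db_T^*\beta=0\}.
\]
We define
\[
n_k=\sum_{-3<w<0}\dim_\C\cH_k(w).
\]
For connections on $\C^3\setminus\{0\}$ pulled back from $\mathbb{CP}^2$, a description of the homogeneous solutions by such cohomology groups was given by Wang \cite{Wang}.

\begin{lemma}\label{lem:hom}
For $w\in(-3,0)$, the odd part of $E_k(w-1)$ equals $r^w\cH_k(w)$.
\end{lemma}
\begin{proof}
Let $s=s_1+s_3\in E_k(w-1)$, where $s_q$ has type $(0,q)$. The operator $(D_k^\infty)^2$ preserves degree, so it annihilates both components. A primitive $(1,1)$-form acts trivially on $\Lambda^{0,3}$. Hence the Lichnerowicz formula gives $\nabla^*\nabla s_3=0$, and $s_3=0$ by \eqref{eq:gap}. Thus $\db s_1=0$ and $\db^*s_1=0$.

The same formula shows that $\nabla^*\nabla s_1$ is a constant multiple of the contraction of $d\theta$ with $s_1$. In particular, it vanishes on $r\partial_r$. Put $u=s_1(r\partial_r)$. Since $\nabla(r\partial_r)$ is the identity,
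\[
\nabla^*\nabla u=(\nabla^*\nabla s_1)(r\partial_r)+2\db^*s_1=0.
\]
The section $u$ has rate $w$, so $u=0$ by \eqref{eq:gap}. As $s_1$ has type $(0,1)$, it also vanishes on $\xi$. So $s_1=r^w\beta$ with $\beta$ transverse, and the lemma follows from \eqref{eq:dbar}.
\end{proof}

\begin{corollary}\label{cor:ker}
Let $|k|\ge k_0$, and let $\nu<-1$ be sufficiently close to $-1$, depending on $k$. Then $D_k:\B^1_\nu\to\B^0_{\nu-1}$ is surjective, and its kernel $K_k$ has complex dimension $n_k$.
\end{corollary}
\begin{proof}
Take $\nu\in(-2,-1)$ such that $E_k(\rho)=0$ for $\nu\le\rho<-1$. The index is then half the dimension of $\bigoplus_{-4<\rho<-1}E_k(\rho)$. By \eqref{eq:sym}, this is the dimension of the odd part of that sum. Now apply Lemma \ref{lem:hom} and Theorem \ref{thm:van}.
\end{proof}

\subsection{Growth of the number of solutions}\label{sec:growth}

We call an integer $k$ \emph{resonant} if the time $2\pi/3$ flow of $\xi$ is the identity on $\Sigma$, and its horizontal lift is the identity on $L^k$. The set of resonant integers is either empty or a subgroup of $\Z$. For resonant $k$, the space $\cH_k(w)$ vanishes unless $w\in3\Z$, and so $n_k=0$.

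\begin{proposition}\label{prop:count}
After increasing $k_0$, there is $c>0$ such that the following hold for $|k|\ge k_0$.
\begin{enumerate}
\item[\textup{(i)}] If $k$ is not resonant, then $n_k\ge ck^2$.
\item[\textup{(ii)}] If $k$ is resonant, then $\dim\cH_k(0)\ge ck^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that the Reeb flow is periodic, so that its quotient $Z$ is a compact K\"ahler orbifold surface. By \eqref{eq:weight3}, the minimal period is $2\pi I/3$ for some positive integer $I$. Since $d\theta$ is transverse, parallel transport in $L^k$ over one period is multiplication by a constant. Hence the numbers $w$ for which $d+ik\theta-iw\eta$ has trivial parallel transport over one period form a coset of $\frac3I\Z$. This coset meets $(-3,0)$ unless it equals $3\Z$, which happens exactly when $k$ is resonant.

For $w$ in the coset, the connection descends to a holomorphic orbifold line bundle $L_{k,w}\to Z$ with curvature $ik\,d\theta-iw\,d\eta$. Hodge theory gives
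\begin{equation}\label{eq:dolb}
\cH_k(w)\cong H^1(Z,L_{k,w}).
\end{equation}
Kawasaki's Riemann--Roch theorem \cite{Ka} expresses the Euler characteristic of $L_{k,w}$ as $\int_Z\operatorname{ch}(L_{k,w})\operatorname{Td}(Z)$ plus integrals over the singular strata. In the latter, $L_{k,w}$ enters only through its Chern character multiplied by roots of unity. The strata have complex dimension at most one, so they contribute $O(|k|)$, uniformly for $|w|\le3$. As $d\theta$ is ASD, we get
\[
\dim\cH_k(w)\ge-\sum_q(-1)^q\dim H^q(Z,L_{k,w})=\frac{k^2}{8\pi^2}\int_Z|d\theta|^2+O(|k|).
\]
The integral is positive by Lemma \ref{lem:v}. This proves (i) and (ii) in the periodic case.

Suppose now that the flow is not periodic. Then no $k$ is resonant. The closure of the flow in the isometry group is a torus of dimension at least two, which acts freely on a dense open set. So there is a point $x\in\Sigma$ at which $d\theta\ne0$ and whose Reeb orbit is not closed.

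For any $R$, we can therefore find an embedded flow box $(-R,R)_t\times U$ centred at $x$. In it, $\xi=\partial_t$ and $\eta=dt+\tau$, where $\tau$ is a 1-form on the K\"ahler surface $U$. We choose $U$ tangent to $\ker\eta$ at $x$, so that $\tau(x)=0$, and small enough that $|\tau|\le1$. Parallel transport along $\xi$ identifies $L^k$ and its connection with a pull-back from $U$.

Take $w=-\frac32$ and $\beta=f(t)e^{iwt}\gamma$, where $f$ is a compactly supported function and $\gamma$ is a compactly supported $L^k$-valued $(0,1)$-form on $U$. By \eqref{eq:cone}, we have $|P_k\beta|=|D_k^\infty(r^w\beta)|$ along $r=1$. Hence \eqref{eq:dbar} gives the $L^2$ estimate
\[
\frac{\|P_k\beta\|}{\|\beta\|}\le C\left(\frac{\|f'\|}{\|f\|}+\sup_U|\tau|+\frac{\|(\db+\db^*)\gamma\|}{\|\gamma\|}\right)
\]
with a universal constant $C$. Choose $R$ and $f$, and then shrink $U$, so that each of the first two terms in the bracket is at most $1/(3C)$. By Lemma \ref{lem:gauss}, the same bound holds for the third term on a space of forms $\gamma$ of dimension at least $ck^2$, once $|k|$ is large.

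The min-max principle for $P_k^2$ now shows that $P_k$ has at least $ck^2$ eigenvalues in $[-1,1]$ on odd spinors. By Lemma \ref{lem:hom}, the corresponding eigenspinors lie in the spaces $\cH_k(w)$ with $-\frac52\le w\le-\frac12$.
\end{proof}

\section{Solutions}\label{sec:sols}

\subsection{Elementary solutions}

Let $G$ be a non-trivial compact connected semisimple Lie group, with maximal torus $T$ and a choice of positive roots. We normalise the roots so that $\lambda\in\ft$ acts on the root space $\g_\alpha\subset\g\otimes\C$ by $i\alpha(\lambda)$. We identify $\ft$ with $\ft^*$ by an invariant inner product on $\g$.

Call $\lambda\in\ft$ \emph{admissible} if the numbers $k_\alpha=\alpha(\lambda)$, for the positive roots $\alpha$, are distinct integers which are all at least $k_0$. By Lemma \ref{lem:ab}, the connection
\[
\Aab=\vartheta\otimes\lambda
\]
is a $G_2$-instanton on the trivial $G$-bundle.

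We say that a $\g$-valued form $u$ is \emph{invariant} if $\Lie_Xu+[\lambda,u]=0$. This is invariance under a lift to the bundle of a finite cover of the circle action, and it is preserved by Lie brackets. It means that the $\ft$-component of $u$ has charge 0 and that the $\g_\alpha$-component $u^\alpha$ has charge $k_\alpha$. On invariant forms, the linearisation of \eqref{eq:inst} at $\Aab$, with gauge fixing, is
\[
D=(D_0\otimes\mathrm{id}_\ft)\oplus\bigoplus_{\alpha>0}D_{k_\alpha}.
\]
Fix $\nu\in(-1-\delta,-1)$ so close to $-1$ that Corollary \ref{cor:ker} applies to every $k_\alpha$. Together with Corollary \ref{cor:D0}, it shows that $D:\B^1_\nu\to\B^0_{\nu-1}$ is surjective, with kernel $K=\bigoplus_{\alpha>0}K_{k_\alpha}$.

\subsection{Solutions at infinity in the resonant case}

Suppose that every $k_\alpha$ is resonant. Then $\theta\otimes\lambda$ descends to an ASD connection on the bundle of Lie algebras $\ft\oplus\bigoplus_{\alpha>0}L_{k_\alpha,0}$ over $Z$. We apply the Kuranishi description of ASD connections on a K\"ahler surface \cite[Sections 4.2 and 6.4]{DK}, which holds without change on orbifolds.

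Since $Z$ has positive Ricci curvature, $H^1(Z,\cO)=0$. Taking the $(0,1)$-part therefore identifies the space $H$ of harmonic 1-forms with values in this bundle with the sum over all roots
\[
H\cong\bigoplus_\alpha\cH_{k_\alpha}(0)\otimes\g_\alpha.
\]
We write $\zeta_\alpha$ for the components of $\zeta\in H$ in this sum.

The bundles $\cO$ and $L_{k_\alpha,0}$ have degree zero and the canonical bundle has negative degree, so their second cohomology groups vanish by Serre duality. The bundles $L_{k_\alpha,0}$ are not flat, so they have no parallel sections. Hence the harmonic self-dual forms are exactly $\ft\otimes d\eta$.

We obtain smooth $T$-equivariant maps $b$ and $\mu$, defined near $0\in H$. Here $b(\zeta)=\zeta+O(|\zeta|^2)$ is a smooth 1-form and $\mu(\zeta)\in\ft$. The curvature $F_\zeta$ of $\theta\otimes\lambda+b(\zeta)$ has self-dual part $\mu(\zeta)\,d\eta$. The quadratic part of $\mu$ comes from the harmonic projection of $\frac12[\zeta\wedge\zeta]^+$, so
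\begin{equation}\label{eq:mu}
\mu(\zeta)=c_0\sum_\alpha\|\zeta_\alpha\|^2\alpha+O(|\zeta|^3)
\end{equation}
for a constant $c_0\ne0$. Pulled back to the end of $M$, the form $b(\zeta)$ is invariant and $O(r^{-1})$, and
\begin{equation}\label{eq:Fzeta}
F_\zeta\wedge\psi_\infty=\mu(\zeta)\,d\eta\wedge\psi_\infty.
\end{equation}

If some $k_\alpha$ is not resonant, we keep the connection at infinity fixed, and simply set $H=0$, $b=0$ and $\mu=0$.

\subsection{Global solutions}

\begin{theorem}\label{thm:main}
Let $M$ be a complete ALC manifold of cyclic type with holonomy $G_2$, or more generally a complete connected $G_2$-manifold satisfying \textup{(H1)--(H3)}. Let $k_0$ and $c$ be as in Theorem \ref{thm:van} and Proposition \ref{prop:count}.
\begin{enumerate}
\item[\textup{(i)}] For every non-trivial compact connected semisimple Lie group $G$ and every $n$, the trivial $G$-bundle over $M$ carries a smooth family of $G_2$-instantons of dimension at least $n$. Its members are pairwise gauge inequivalent, have holonomy group $G$, and satisfy $F_A=O(r^{-2})$.
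\item[\textup{(ii)}] Let $G=\SU(2)$ and $\lambda=\frac k2\operatorname{diag}(i,-i)$, where $k\ge k_0$ is not resonant. Up to gauge, the invariant $G_2$-instantons near $\Aab$ in $\Aab+\B^1_\nu$ are parametrised by a neighbourhood of the vertex in the cone $\C^{n_k}/\mathrm{U}(1)$, and $n_k\ge ck^2$. All of them except the vertex have holonomy $\SU(2)$.
\item[\textup{(iii)}] If instead $k\ge k_0$ is resonant, then there is a family as in \textup{(i)} with $G=\SU(2)$ and of dimension $2\dim_\C\cH_k(0)+2\dim_\C\cH_{-k}(0)-2$.
\end{enumerate}
\end{theorem}

No condition at infinity, and no invariance, is imposed on the gauge transformations. The proof has three stages. We first solve the equation, then use holonomy to distinguish the solutions, and finally choose the parameters.

\subsubsection{Stage 1}

For small $\zeta\in H$ and invariant $(\phi,a)\in\B^1_\nu$, put $A=\Aab+\chi b(\zeta)+a$ and
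\[
\mathcal F(\zeta,\phi,a)=\Big(d_{\Aab}^*a,\ \ d_A\phi+*\big(F_A\wedge\psi-\chi\,\mu(\zeta)\,d\eta\wedge\psi_\infty\big)\Big).
\]
By (H2), \eqref{eq:vt} and \eqref{eq:Fzeta}, we have $\mathcal F(\zeta,0,0)=O(r^{-2-\delta})$. This lies in $\B^0_{\nu-1}$ because $\nu>-1-\delta$. The remaining terms are $D(\phi,a)$, products of $\chi b(\zeta)$ with $(\phi,a)$, and terms quadratic in $(\phi,a)$. These lie in $\B^0_{\nu-1}$ because $b(\zeta)=O(r^{-1})$ and $\nu<-1$. So $\mathcal F$ is a smooth $T$-equivariant map to the invariant part of $\B^0_{\nu-1}$.

The map $\mathcal F$ vanishes at the origin, and its derivative there with respect to $(\phi,a)$ is the surjective operator $D$. Choose a $T$-invariant closed complement of $K$. By the implicit function theorem, the zero set of $\mathcal F$ near the origin is a $T$-equivariant graph over a ball in
\[
V=H\oplus K.
\]
For $p=(\zeta,\kappa)$ in this ball, let $A_p$ be the corresponding connection. By elliptic regularity and Schauder estimates, $A_p$ is smooth and
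\begin{equation}\label{eq:Ap}
A_p=\theta\otimes\lambda+b(\zeta)+O(r^\nu),\qquad F_{A_p}=O(r^{-2}).
\end{equation}

\begin{lemma}\label{lem:solve}
If $\mu(\zeta)=0$, then $A_p$ is a $G_2$-instanton.
\end{lemma}
\begin{proof}
With $A=A_p$ we have $d_A\phi+*(F_A\wedge\psi)=0$. The Bianchi identity and $d\psi=0$ give $d_A^*d_A\phi=0$. So $|\phi|^2$ is subharmonic. Since it decays, $\phi=0$.
\end{proof}

The same argument shows that the elements of $K$ have $\phi=0$, and we regard them as 1-forms.

\subsubsection{Stage 2}

As a real representation of $T$, the space $V$ is the sum of its isotypic components $V_\alpha$, one for each positive root. Write $p=\sum p_\alpha$ accordingly. Let $\dot A_p$ be the derivative of $A_{sp}$ at $s=0$. Then $\dot A_p=\chi\zeta+O(r^\nu)$, and $\dot A_p=p$ when $p\in K$. By equivariance, the component $\dot A_p^\alpha$ depends only on $p_\alpha$.

\begin{lemma}\label{lem:nonexact}
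If $p_\alpha\ne0$, then there is no function $\sigma$ on $M$ with $\dot A_p^\alpha=d_{k_\alpha}\sigma$.
\end{lemma}
\begin{proof}
We may assume that $p=p_\alpha$. Write $k=k_\alpha$, and suppose that $\sigma$ exists. Since $d\vartheta\not\equiv0$, the operator $d_k$ is injective on functions. It also commutes with $\Lie_X$, so $\sigma$ has charge $k$.

For large $r$, the restriction $\sigma_r$ of $\sigma$ to $\{r\}\times N$ is thus a section of $L^k\to\Sigma$. In the supremum norm of the fixed metric $g_\Sigma$, it satisfies
\[
\|\nabla\sigma_r-\zeta^\alpha\|\le Cr^{\nu+1}+Cr^{-\delta}\|\sigma_r\|.
\]
As $L^k$ has non-trivial holonomy, we also have $\|\sigma_r\|\le C\|\nabla\sigma_r\|$. It follows that $\sigma_r$ is bounded, and then that $\nabla\sigma_r\to\zeta^\alpha$ as $r\to\infty$. But $\zeta^\alpha$ is coclosed on $\Sigma$, so it is $L^2$-orthogonal to each $\nabla\sigma_r$. Hence $\zeta^\alpha=0$ and $\sigma_r\to0$.

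Therefore $p\in K$, which implies $d_k^*d_k\sigma=0$. The maximum principle gives $\sigma=0$, and so $p=0$.
\end{proof}

Fix a point $x\in M$ at which $d\vartheta\ne0$, and let $\hol_\ell(A)\in G$ denote the holonomy of $A$ around a loop $\ell$ based at $x$. Up to sign and translation in $G$, the derivative of $\hol_\ell$ at $\Aab$ in the direction $a$ is the integral of $a$ along $\ell$, taken using parallel transport. If the $\g_\alpha$-component of this integral is zero for all loops, then integration along paths from $x$ defines a primitive of $a^\alpha$. In other words,
\begin{equation}\label{eq:prim}
\big(d\hol_\ell(a)\big)^\alpha=0\text{ for all }\ell
\quad\Longrightarrow\quad
a^\alpha=d_{k_\alpha}\sigma\text{ with }\sigma(x)=0.
\end{equation}

\begin{proposition}\label{prop:gauge}
For sufficiently small $p,q\in V$, the connections $A_p$ and $A_q$ are gauge equivalent if and only if $q\in T\cdot p$.
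\end{proposition}
\begin{proof}
One implication is the equivariance of $p\mapsto A_p$. For the other, consider the $G$-equivariant maps
\[
\Theta_\ell[g,p]=g\hol_\ell(A_p)g^{-1}=\hol_\ell(\Ad_gA_p),
\]
which are defined near the zero section of $G\times_TV$.

Suppose that a tangent vector $(Y,p)\in\ft^\perp\oplus V$ at $[1,0]$ is annihilated by every $d\Theta_\ell$. The corresponding variation of the connection is $\dot A_p-d_{\Aab}Y$. By \eqref{eq:prim}, for each root we have $\dot A_p^\alpha=d_{k_\alpha}(\sigma+Y^\alpha)$ with $\sigma(x)=0$. Lemma \ref{lem:nonexact} gives $p=0$. Then $\sigma+Y^\alpha=0$, and evaluating at $x$ gives $Y=0$. So there are finitely many loops for which $\Theta=(\Theta_{\ell_1},\dots,\Theta_{\ell_m})$ is an immersion along the zero section $G/T$.

Add to this list a loop along which the integral of $\vartheta$ is small and non-zero. Since $\lambda$ is regular, the holonomy of $\Aab$ around it has centraliser $T$. Then $\Theta$ is also injective on $G/T$. As $G/T$ is compact, $\Theta$ is injective on a neighbourhood of it. If $A_p$ and $A_q$ are gauge equivalent, then $\Theta[g,p]=\Theta[1,q]$ for some $g\in G$. Hence $g\in T$ and $q=g\cdot p$.
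\end{proof}

\begin{proposition}\label{prop:hol}
There is a constant $C_1$ with the following property. If $p\in V$ is sufficiently small and $|p_\alpha|>C_1|p|^2$ for every simple root $\alpha$, then $A_p$ has holonomy group $G$.
\end{proposition}
\begin{proof}
Choose $u_1,u_2\in T_xM$ with $d\vartheta(u_1,u_2)=1$. Then $F_{A_p}(u_1,u_2)$ depends smoothly on $p$, and it equals the regular element $\lambda$ when $p=0$. So there is a smooth map $p\mapsto g(p)\in G$, with $g(0)=1$, such that the connections $A'_p=\Ad_{g(p)}A_p$ satisfy
\[
Y(p):=F_{A'_p}(u_1,u_2)\in\ft.
\]
The holonomy algebra $\mathfrak h_p$ of $A'_p$ at $x$ contains $Y(p)$. For small $p$, the roots take distinct non-zero values on $Y(p)$. Hence $\mathfrak h_p\otimes\C$ contains the root components of each of its elements.

For any loop $\ell$, the algebra $\mathfrak h_p$ contains
\[
Y_\ell(p)=\Ad\big(\hol_\ell(A'_p)\big)Y(p).
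\]
The component $Y_\ell(p)^\alpha$ vanishes at $p=0$. Its derivative there is a non-zero multiple of $(d\hol_\ell(\dot A'_p))^\alpha$. Now $\dot A'_p-\dot A_p$ is $d_{\Aab}$-exact. By \eqref{eq:prim} and Lemma \ref{lem:nonexact}, the common kernel of these derivatives is contained in $\{p_\alpha=0\}$. So there are finitely many loops $\ell_j$, and constants $c',C>0$, such that
\[
\sum_j|Y_{\ell_j}(p)^\alpha|\ge c'|p_\alpha|-C|p|^2.
\]
If $C_1$ is large enough, our hypothesis therefore implies that $\g_\alpha\subset\mathfrak h_p\otimes\C$ for every simple root $\alpha$. These root spaces and their conjugates generate $\g\otimes\C$. Hence $\mathfrak h_p=\g$, and the result follows because $G$ is connected.
\end{proof}

\subsubsection{Stage 3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may prescribe the values of the simple roots on $\lambda$ freely. If they are large integers which increase rapidly enough, then $\lambda$ is admissible.

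Suppose first that 1 is not resonant. Then no two consecutive integers are both resonant, so we can choose these values to be non-resonant. In this case $V=K$, and every $A_p$ is a $G_2$-instanton by Lemma \ref{lem:solve}. By Corollary \ref{cor:ker} and Proposition \ref{prop:count}(i), $\dim_\C V_\alpha\ge ck_\alpha^2$ for each simple root $\alpha$. If $p$ has a non-zero component for each simple root, then its small non-zero multiples satisfy the hypothesis of Proposition \ref{prop:hol}. Let $S\subset V$ be the non-empty $T$-invariant open set of small vectors which satisfy that hypothesis.

Suppose next that 1 is resonant, so that every $k_\alpha$ is resonant and $V=H$. By Proposition \ref{prop:count}(ii), we can choose $\zeta^0\in H$ with $\|\zeta^0_\alpha\|=1$ for all roots $\alpha$. The quadratic term in \eqref{eq:mu} vanishes at $\zeta^0$, because the roots come in opposite pairs. Its derivative there is surjective, because the roots span $\ft$.

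We apply the implicit function theorem to the smooth map $(s,\zeta)\mapsto s^{-2}\mu(s\zeta)$ at $(0,\zeta^0)$. For small $s>0$, it gives a zero $s\zeta^0+O(s^2)$ of $\mu$ at which $d\mu$ is surjective. This point satisfies the hypothesis of Proposition \ref{prop:hol}. Let $S$ be a small $T$-invariant neighbourhood of its orbit in $\mu^{-1}(0)$. It is a manifold of dimension $\dim V-\dim T$.

In both cases, $S$ parametrises $G_2$-instantons with holonomy $G$ and with the decay \eqref{eq:Ap}. The stabiliser in $T$ of each point of $S$ is the finite centre of $G$, so $S/T$ is a manifold of dimension $\dim S-\dim T$. By Proposition \ref{prop:gauge}, a local slice for the action gives a family of pairwise inequivalent instantons. Proposition \ref{prop:count} shows that $\dim V$ can be made arbitrarily large. This proves (i).

The second case applies whenever all the $k_\alpha$ are resonant. For $G=\SU(2)$ it gives a family of dimension $\dim_\R H-2$, which proves (iii).

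In the situation of (ii) we have $V=K_k\cong\C^{n_k}$, on which $T$ acts by scalars of weight two. Proposition \ref{prop:hol} applies to every small $p\ne0$. It remains to show that every invariant instanton $\Aab+a$, with $a$ small in $\B^1_\nu$, is gauge equivalent to some $A_p$. Since $\nu+1\in(-4,0)$, the Laplacian of $\Aab$ is an isomorphism $\B^2_{\nu+1}\to\B^0_{\nu-1}$ on invariant sections, by Proposition \ref{prop:fred}(ii). The implicit function theorem then gives a small invariant gauge transformation after which $d_{\Aab}^*a=0$. The transformed instanton is a zero of $\mathcal F$ near the origin, as required.
\end{proof}

\subsection{The cohomogeneity one metrics}\label{sec:ex}

We finish by computing the dimensions for $G=\SU(2)$ on the ALC metrics of \cite{FHN18}. For all of them $Z=\mathbb{CP}^1\times\mathbb{CP}^1$. The bundles $L_{k,w}$ of Section \ref{sec:growth} are those $\cO(a,b)$ whose pull-back to $\Sigma$ is $L^k$. Since the Ricci form is $3d\eta$, we have $w=\frac34(a+b)$. Thus $w\in(-3,0)$ exactly when $a+b\in\{-1,-2,-3\}$, and then
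\[
\dim H^1(Z,\cO(a,b))=-(a+1)(b+1)=\big\lfloor(a-b)^2/4\big\rfloor.
\]
For $w=0$ we have $\dim H^1(Z,\cO(a,-a))=a^2-1$ when $a\ne0$.

For the $\mathbb{B}_7$ and $\mathbb{D}_7$ families, $\Sigma$ is the unit circle bundle of $\cO(-1,-1)$ and $N=S^3\times S^3$. So $L$ is the pull-back of $\cO(1,0)$, up to duality. For $M_{m,n}$, the link $\Sigma$ is the unit circle bundle of $\cO(-2,-2)$, and $L$ is the pull-back of $\cO(m,-n)$, up to duality. Combining this with \eqref{eq:dolb} and Theorem \ref{thm:main} gives the following.

\begin{corollary}
On each ALC metric in the table, and for every sufficiently large $k$, there is a family of the stated dimension of pairwise inequivalent $G_2$-instantons with holonomy $\SU(2)$ and quadratic curvature decay.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Metric & Condition & Dimension\\ \hline
$\mathbb{B}_7$, $\mathbb{D}_7$ & $k$ even & $k^2/2-1$\\
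$\mathbb{B}_7$, $\mathbb{D}_7$ & $k$ odd & $k^2-2$\\
$M_{m,n}$ & $4\nmid k(m-n)$ & $2\lfloor k^2(m+n)^2/4\rfloor-1$\\
$M_{m,n}$ & $4\mid k(m-n)$ & $k^2(m+n)^2-6$\\ \hline
\end{tabular}
\end{center}
In particular, the dimension is $4k^2-6$ on the $\C_7$ family, where $m=n=1$.
\end{corollary}

\begin{remark}
For large $k$, none of these instantons is $\SU(2)^2$-invariant, even up to gauge. Indeed, all our choices can be made equivariantly, and each of the cohomology groups above is a non-trivial irreducible representation of $\SU(2)^2$. The proof of Corollary \ref{cor:ker}, restricted to $\SU(2)^2$-invariant sections, then shows that $K_k$ has no non-zero fixed vector. So $V$ has none. By Proposition \ref{prop:gauge}, invariance of $A_p$ would force the $\SU(2)^2$-orbit of $p$ to lie in the circle $T\cdot p$. That orbit would then be a point, so $p=0$.
\end{remark}

\begin{remark}
On the $\mathbb{B}_7$ family, the first non-zero value is $n_2=1$, and the corresponding cohomology group is the trivial representation. This is consistent with the 1-parameter family of invariant instantons with polynomial decay found in \cite{ST}. We do not claim that Theorem \ref{thm:van} holds for such small $k$.
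\end{remark}

\appendix

\section{Fredholm theory for sections of fixed charge}\label{app:fred}

If the circle action is free, Proposition \ref{prop:fred} is the standard theory on the AC manifold $M/S^1$; see \cite{LM} and \cite[Appendix B]{FHN17}. We explain why fixed points and exceptional orbits make no difference. A general Fredholm theory on ALC manifolds is developed in \cite{FHN26}.

\begin{proof}[Proof of Proposition \ref{prop:fred}]
We use two standard facts about the conical operator \eqref{eq:cone}, which hold in both weighted H\"older and weighted Sobolev spaces. First, if $E_k(\nu)=0$, then $D_k^\infty$ is an isomorphism from rate $\nu$ to rate $\nu-1$ on the whole cone. Second, let $\nu'<\nu$ be two such rates, and let $s$ be a section of rate $\nu$ on the end for which $D_k^\infty s$ has rate $\nu'-1$. Then $s$ is the sum of a section of rate $\nu'$ and a unique element of $\bigoplus_{\nu'<\rho<\nu}E_k(\rho)$. No logarithms occur, because $P_k$ is self-adjoint.

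The operator $D_k$ is elliptic on the 7-manifold $M$, so it has a parametrix over any compact invariant domain. After averaging over the circle, this parametrix preserves charge. We patch it to the inverse of $D_k^\infty$ on $\{r\ge R\}$. By \eqref{eq:asym}, the result inverts $D_k$ up to a compact operator and an operator of norm at most $CR^{-\delta}$. Taking $R$ large shows that $D_k$ is Fredholm.

In the Sobolev setting, an element of the cokernel is a section $s$ of charge $k$ and rate $-5-\nu$, which is orthogonal to $D_ku$ for every compactly supported $u$ of charge $k$. Different charges are orthogonal, so this holds for every compactly supported $u$. Thus $s$ is a weak solution of $D_ks=0$ on $M$, and hence a smooth one. The comparison between Sobolev and H\"older spaces uses only interior estimates and the model on the end, so it is unchanged. This identifies the cokernel.

To compare the indices at two rates $\nu'<\nu$ as above, deform $D_k$ so that it equals $D_k^\infty$ for very large $r$. This is a small perturbation, so it changes neither index. By the two facts above, the induced map
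\[
\B^1_\nu/\B^1_{\nu'}\to\B^0_{\nu-1}/\B^0_{\nu'-1}
\]
is surjective with kernel $\bigoplus_{\nu'<\rho<\nu}E_k(\rho)$. By the snake lemma, the dimension of this kernel is the difference of the two indices. When $\nu'=-5-\nu$ the indices are opposite, which proves (i).

The same argument applies to $\Delta_k$. Its critical rates form a discrete set, which avoids $(-4,0)$ by \eqref{eq:gap}. Its cokernel at a non-critical rate $\nu$ is its kernel at rate $-4-\nu$. The kernel vanishes at negative rates by the maximum principle, which proves (ii).
\end{proof}

\section{Approximately harmonic forms}

The following lemma uses the rescaling to a constant magnetic field that underlies Demailly's holomorphic Morse inequalities \cite{De}. We need an error which tends to zero, so we include one correction term.

\begin{lemma}\label{lem:gauss}
Let $U$ be a K\"ahler surface, and let $L\to U$ be a Hermitian line bundle with a unitary connection whose curvature is a primitive $(1,1)$-form, not identically zero. There are $c,C>0$ such that for all large $|k|$ there is a space of compactly supported $L^k$-valued $(0,1)$-forms, of dimension at least $ck^2$, on which
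\[
\|(\db+\db^*)\gamma\|_{L^2}\le C|k|^{-1/2}\|\gamma\|_{L^2}.
\]
\end{lemma}
\begin{proof}
Replacing $L$ by its dual if necessary, we may assume that $k>0$. Fix a small closed ball on which the curvature does not vanish. All estimates below are uniform in a point $q$ of this ball.

Choose a unitary frame at $q$ which diagonalises the curvature, and let $y\in\C^2$ be the associated geodesic normal coordinates. Trivialise all bundles by radial parallel transport. In the variable $z=k^{1/2}y$, Taylor expansion gives
\[
\db+\db^*=k^{1/2}B_0+B_1+k^{-1/2}R_k.
\]
Here $B_1$ is Clifford multiplication by a 1-form with quadratic coefficients, and $R_k$ is a first order operator whose coefficients are bounded by $C(1+|z|)^3$. The operator $B_0$ is the sum of $\sum_jd\bar z_j\wedge Z_j$ and its adjoint, where
\[
Z_1=\partial_{\bar z_1}+mz_1,\qquad Z_2=\partial_{\bar z_2}-mz_2,
\]
and $m=m(q)$ lies in a compact subset of $(0,\infty)$.

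The form $\gamma_0=e^{-m|z|^2}d\bar z_2$ satisfies $B_0\gamma_0=0$. On forms of degrees 0 and 2, the operator $B_0^2$ is a fixed positive multiple of $\sum Z_j^*Z_j$ and of $\sum Z_jZ_j^*$ respectively. Both sums are bounded below by $2m$, since $[Z_1,Z_1^*]=2m$ and $[Z_2,Z_2^*]=-2m$. They also preserve the finite-dimensional space of products of $e^{-m|z|^2}$ with polynomials in $z,\bar z$ of degree at most two. So we can define
\[
\gamma_1=-B_0(B_0^2)^{-1}B_1\gamma_0.
\]
This is a $(0,1)$-form whose coefficients are polynomials times $e^{-m|z|^2}$, and it satisfies $B_0\gamma_1+B_1\gamma_0=0$.

Let $\gamma_q$ be the product of $k(\gamma_0+k^{-1/2}\gamma_1)(k^{1/2}y)$ with a fixed cut-off function of $y$. For large $k$ we have $\|\gamma_q\|_{L^2}\ge c_1>0$ and
\[
|\gamma_q|+k^{1/2}|(\db+\db^*)\gamma_q|\le Ck\,e^{-c_2k\operatorname{dist}(\cdot,q)^2}.
\]
Integrating over $U$, which has real dimension four, gives
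\[
|\langle\gamma_q,\gamma_{q'}\rangle|+k\,\big|\langle(\db+\db^*)\gamma_q,(\db+\db^*)\gamma_{q'}\rangle\big|\le Ce^{-c_3k\operatorname{dist}(q,q')^2}.
\]

For a constant $\Lambda\ge1$, let $q$ run through a maximal $\Lambda k^{-1/2}$-separated subset of the ball. This set has at least $c_4\Lambda^{-4}k^2$ points. Fix $\Lambda$ so large that, in each row of the Gram matrix of the $\gamma_q$, the absolute values of the off-diagonal entries sum to at most $c_1^2/2$. That matrix is then bounded below by $c_1^2/2$. The absolute row sums of the Gram matrix of the forms $(\db+\db^*)\gamma_q$ are at most $C/k$, so its norm is at most $C/k$. The span of the $\gamma_q$ therefore has the required properties.
\end{proof}

\end{document}
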